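\documentclass[preprint,amsmath,amssymb,nofootinbib]{revtex4}
\usepackage{bm}
\newcommand{\cG}{\mathcal G}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cX}{\mathcal X}
\newcommand{\sS}{\mathsf S}
\newcommand{\sV}{\mathsf V}
\newcommand{\sW}{\mathsf W}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{\bf Quantum interaction between two gravitationally polarizable objects
near a plane, between plates and inside polygonal waveguides}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study, to leading order in linearized quantum gravity, how much flat Neumann
or Dirichlet walls can change the quantum interaction between two isotropically
polarizable objects. For one plane we obtain the potential at all distances and
temperatures and prove that its magnitude never exceeds $106/35$ times the
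free-space value, a constant which is optimal. Further walls change the power
law. The far-regime potential, which falls as $\ell^{-11}$ with the separation
$\ell$ in free space, falls as $\ell^{-9}$ between two like plates. Our main
result is the potential in a hollow waveguide whose cross section is any convex
polygon with $n$ sides. We show that such a guide has exactly $n-3$ gapless
graviton modes, whereas a hollow electromagnetic guide has none. The interaction
is therefore exponentially screened in every triangular guide, while for $n\ge4$
it falls only as $\ell^{-7}$. The coefficient is the same for Neumann and
Dirichlet walls, and its average over the cross section depends only on $n$ and
the area.
\end{abstract}

\maketitle

\section{Introduction}

At low energies, quantum corrections to the Newtonian potential can be computed
without a complete theory of quantum gravity. For two point masses a distance $r$
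apart, effective field theory gives a correction proportional to
$r^{-3}$~\cite{Donoghue}.

Extended objects acquire in addition fluctuating quadrupole moments. Their
correlation produces a potential proportional to $r^{-10}$ in the near regime and
to $r^{-11}$ in the far regime~\cite{Ford,Wu16,Holstein}. This result has been
extended to finite temperature~\cite{Wu17}, to three objects~\cite{Hu22} and to
gravitomagnetic and gravitodiamagnetic couplings~\cite{Hao}, all in unbounded
space.

Boundaries alter the fluctuations which mediate such interactions. In
electrodynamics a single mirror modifies the two-atom
potential~\cite{Safari,Passante}, two mirrors change its power
law~\cite{Mahanty}, a hollow metallic guide screens it~\cite{Shahmoon13}, and the
gapless mode of a two-conductor transmission line enhances it
greatly~\cite{Shahmoon14}. In gravity, the energy of one object near a plane is
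known in vacuum and in a thermal bath~\cite{HuYu,Cheng}, and gravitons between
two plates have been quantized in Ref.~\cite{Alessio}, where a gapless sector was
identified. The work closest to ours is that of Yu, Yang and Wu~\cite{Yu18}. They
found the two-object potential near one Neumann or Dirichlet plane, in the far
regime and at zero temperature. For a pair close to the plane they obtained
enhancement factors between $1.4$ and $2.6$, with the power law unchanged.

In this paper, we first remove the restrictions on distance and temperature and
determine the largest enhancement that one plane can give. We then show that more
walls lead to an unbounded enhancement or to exponential screening, according to
the number of gapless modes. That gapless modes control the long-distance
potential is an idea we take from Refs.~\cite{Mahanty,Shahmoon14}. What is
particular to gravity is that they exist in hollow guides. We construct them for
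all convex polygons, most of which cannot be treated by images. We set
$\hbar=c=k_B=1$, and $G$ is Newton's constant.

\section{Basic equations}

Two pointlike, isotropically polarizable objects $A$ and $B$ are held at
${\bf x}_A$ and ${\bf x}_B$. Each couples to the field through
$-\frac12Q^{ij}E_{ij}$, where $E_{ij}=\frac12\ddot h_{ij}$ in the transverse
tracefree (TT) gauge. The polarizability is defined by $Q_{ij}=\alpha E_{ij}$.
For an object with one transition frequency $\omega_A$,
\begin{equation}\label{alpha}
\alpha_A(i\xi)=\alpha_A(0)\,\frac{\omega_A^2}{\omega_A^2+\xi^2}\,.
\end{equation}
Our general results use only that $\alpha(i\xi)$ is positive and nonincreasing.
For near-regime limits we use Eq.~(\ref{alpha}).

We adopt the walls of Ref.~\cite{Yu18}, at which the tensor field is even
(Neumann, $\eta=1$) or odd (Dirichlet, $\eta=-1$) under reflection. If $\nu$ is
the normal direction and $t,t'$ are tangential directions, this means
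\begin{equation}\label{bc}
\begin{aligned}
\eta=1:&\quad h_{\nu t}=\partial_\nu h_{tt'}=\partial_\nu h_{\nu\nu}=0\,,\\
\eta=-1:&\quad \partial_\nu h_{\nu t}=h_{tt'}=h_{\nu\nu}=0\,.
\end{aligned}
\end{equation}
Expand $h=\sum_I\sqrt{16\pi G/\omega_I}\,(a_If_I+{\rm H.c.})$ in orthonormal TT
modes $f_I$. The correlator of $E_{ij}$ at imaginary frequency is then $G\cG$,
with
\begin{equation}\label{green}
\cG(\xi)=8\pi\sum_I\frac{\omega_I^4}{\omega_I^2+\xi^2}\,
f_I({\bf x}_A)\otimes f_I^*({\bf x}_B)\,.
\end{equation}
We regard $\cG$ as a real $5\times5$ matrix on symmetric traceless tensors and
write $\|\cG\|^2=\tr(\cG^{\rm T}\cG)$.

To second order in its coupling, an object adds $-\frac14\alpha E_{ij}E_{ij}$ to
the Euclidean Lagrangian. The connected average of the two such terms has two
Wick contractions. It gives the fourth-order interaction free energy at
temperature $T$,
\begin{equation}\label{U}
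U=-\frac{G^2}{4}\big\langle\|\cG\|^2\big\rangle\,,\qquad
\langle F\rangle\equiv T{\sum_{j\ge0}}'\alpha_A(i\xi_j)\alpha_B(i\xi_j)F(\xi_j)\,.
\end{equation}
Here $\xi_j=2\pi jT$, and the prime halves the term $j=0$. At $T=0$, $T\sum'$
becomes $\int_0^\infty d\xi/2\pi$. The energy shifts of the individual objects
are not included in $U$.

In free space, Eq.~(\ref{green}) gives
\begin{equation}
\cG_0({\bf r})_{ijkl}=(D_{ik}D_{jl}+D_{il}D_{jk}-D_{ij}D_{kl})\frac{e^{-\xi r}}{r}\,,
\qquad D_{ij}=\partial_i\partial_j-\xi^2\delta_{ij}\,,
\end{equation}
where ${\bf r}={\bf x}_A-{\bf x}_B$. This matrix is diagonal in the angular
momentum $m=0,\pm1,\pm2$ about ${\bf r}$. Its eigenvalues are $(-1)^m\mu_{|m|}$,
where, with $u=\xi r$,
\begin{equation}\label{mu}
\begin{pmatrix}\mu_0\\ \mu_1\\ \mu_2\end{pmatrix}=\frac{e^{-u}}{r^5}
\begin{pmatrix}12(3+3u+u^2)\\ 4(6+6u+3u^2+u^3)\\ 2(3+3u+3u^2+2u^3+u^4)\end{pmatrix}.
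\end{equation}
Thus $N\equiv\|\cG_0\|^2=\mu_0^2+2\mu_1^2+2\mu_2^2=8r^{-10}e^{-2u}P(u)$, with
\begin{equation}
P=315+630u+585u^2+330u^3+129u^4+42u^5+14u^6+4u^7+u^8\,.
\end{equation}
The free-space potential is $U_0=-G^2\langle N\rangle/4$. In the far regime at
$T=0$ it takes the known value
$-3987G^2\alpha_A(0)\alpha_B(0)/(4\pi r^{11})$~\cite{Ford,Wu16}.

\section{One plane boundary}

Let the wall be at $z=0$, and let $\bar{\bf r}$ point from the image of $B$ to
$A$. Then
\begin{equation}
\cG=\cG_0({\bf r})+\eta\,\cG_0(\bar{\bf r})\Sigma\,,
\end{equation}
where $\Sigma$ reflects a tensor in the wall. A bar will denote evaluation at
$\bar r$. Let $\theta,\bar\theta$ be the angles of ${\bf r},\bar{\bf r}$ with the
normal, and put $\tau=r/\bar r\le1$, so that $\sin\bar\theta=\tau\sin\theta$. We
have
\begin{equation}\label{plane}
U=-\frac{G^2}{4}\langle N+\bar N+2\eta C\rangle\,,\qquad
C=\tr[\cG_0({\bf r})\cG_0(\bar{\bf r})\Sigma]\,.
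\end{equation}
In the basis adapted to the $z$ axis, $\Sigma={\rm diag}\,(-1)^m$, and it
reverses rotations about horizontal axes. Hence, in terms of the spin-two Wigner
matrix,
\begin{equation}
C=\sum_{m,m'}(-1)^{m'}\mu_{|m|}\bar\mu_{|m'|}\,
d_{mm'}(\bar\theta-\theta)\,d_{mm'}(\bar\theta+\theta)\,.
\end{equation}
Define $g_m=\mu_m\bar\mu_m$ and
\begin{equation}
\begin{aligned}
p&=\cos(\bar\theta-\theta)\cos(\bar\theta+\theta)=1-(1+\tau^2)\sin^2\theta\,,
\qquad \lambda=\tfrac12(1+p)\,,\\
s&=\sin(\bar\theta-\theta)\sin(\bar\theta+\theta)=-(1-\tau^2)\sin^2\theta\,.
\end{aligned}
\end{equation}
Summed over the signs of $m$ and $m'$, the products of Wigner functions with
$(|m|,|m'|)=(0,0),(1,1),(2,2)$ are $6\lambda^2-6\lambda+1+\frac34s^2$,
$8\lambda^2-6\lambda+2s^2$ and $2\lambda^2-\frac14s^2$. Those with
$(0,1),(0,2),(1,2)$, in either order, are $3ps$, $\frac34s^2$ and $(1+p)s$.
Therefore $C=C_0+C_1$, where
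\begin{eqnarray}
C_0&=&(1-\lambda)^2g_0+2\lambda(1-\lambda)(3g_1-2g_0)+\lambda^2(g_0-2g_1+2g_2)\,,
\label{C0}\\
C_1&=&s\,[3p(\mu_1\bar\mu_0-\mu_0\bar\mu_1)+(1+p)(\mu_1\bar\mu_2-\mu_2\bar\mu_1)]
\nonumber\\
&&+\,s^2\,[\tfrac34g_0-2g_1-\tfrac14g_2+\tfrac34(\mu_0\bar\mu_2+\mu_2\bar\mu_0)]\,.
\label{C1}
\end{eqnarray}
Equations (\ref{plane}), (\ref{C0}) and (\ref{C1}) give the potential for all
positions, spectra and temperatures.

\subsection{Two special cases}

In the far regime at $T=0$, one needs
$r^{11}\int_0^\infty\mu_m^2\,d\xi=2268$, $1674$, $1179$ for $m=0,1,2$. As
$\tau\to1$, the coefficient $3987$ is then replaced by $7974+2268\eta$ for a pair
parallel to the wall and by $7974+1278\eta$ for a perpendicular pair. These are
the four leading coefficients of Ref.~\cite{Yu18}.

In the near regime, $\bar r\,\omega_{A,B}\ll1$, we may set $\xi=0$ in $\cG$. The
same holds at high temperature, $rT\gg1$. This gives
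\begin{equation}\label{near}
\frac{U}{U_0}=1+\tau^{10}+\frac{3\eta}{140}\,\tau^5\,(30p^2-20p-2+5s^2)\,.
\end{equation}
For a parallel pair close to the wall ($\tau\to1$, $p\to-1$), the ratio tends to
$106/35$ in the Neumann case and to $34/35$ in the Dirichlet case. So a nearby
wall can also weaken the interaction once the far regime is left.

\subsection{The largest enhancement}

We now show that $106/35$ is never exceeded. Since
$2P-P'=90u+180u^2+144u^3+48u^4+2u^8\ge0$, we have $\bar N\le\tau^{10}N$. If
$\tau^2\le7/8$, the triangle inequality gives $\|\cG\|^2\le(1+\tau^5)^2N<3N$. We
may thus assume $\epsilon\equiv1-\tau^2\le1/8$.

Consider first $C_1$. Put $\Delta=N-\bar N$. By concavity,
\begin{equation}
\Delta\ge[1-(1-\epsilon)^5]N\ge8\epsilon\,[1-(7/8)^5]N\ge31\epsilon^2N\ge31s^2N\,.
\end{equation}
Let $\bm\mu=(\mu_0,\sqrt2\mu_1,\sqrt2\mu_2)$, so that $|\bm\mu|^2=N$. Because
$0\le\bar\mu_m\le\mu_m$, we have $|\bm\mu-\bar{\bm\mu}|^2\le\Delta$. The modulus
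of the first bracket in Eq.~(\ref{C1}) is therefore at most
$\sqrt{11/2}\,|\bm\mu\times\bar{\bm\mu}|\le\sqrt{11N\Delta/2}$. The second
bracket is a symmetric bilinear form in $\bm\mu,\bar{\bm\mu}$ with eigenvalues
$1,-1,-3/8$, so its modulus is at most $N$. Hence
$2|C_1|\le(2\sqrt{11/62}+2/31)\Delta\le\Delta$, and
\begin{equation}\label{step}
\|\cG\|^2\le2N+2\eta C_0\,.
\end{equation}

By Eq.~(\ref{C0}), $C_0$ is a convex combination, with weights independent of
$\xi$, of
\[
b_0=g_0\,,\qquad b_1=3g_1-2g_0\,,\qquad b_2=g_0-2g_1+2g_2\,.
\]
To bound these we use
\begin{equation}\label{three}
\mu_0^2\le\tfrac{18}{35}N\,,\qquad \mu_1\ge\tfrac23\mu_0\,,\qquad
2\mu_1^2\le2\mu_0^2+\mu_2^2\,.
\end{equation}
The first two hold coefficient by coefficient in $u$. The third is the positivity
of $369+738u+531u^2+78u^3-69u^4-30u^5+2u^6+4u^7+u^8$, which follows from the
arithmetic--geometric mean inequalities $250u^2+u^8\ge75u^4$ and
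$78u^3+4u^7\ge30u^5$.

Each $e^{\xi r}\mu_m$ is a nonnegative combination of $r^{-1},\dots,r^{-5}$, and
$\tau^4>3/4$. With $\varrho=\tau e^{-\xi(\bar r-r)}\le1$ it follows that
$\frac34\varrho\mu_m^2\le g_m\le\varrho\mu_m^2$. Together with
Eq.~(\ref{three}), this yields $0\le b_0\le\frac{18}{35}N$ and
\begin{equation}\label{bs}
\begin{aligned}
b_1&\le\varrho(3\mu_1^2-\tfrac32\mu_0^2)\le\tfrac12N\,,&
-b_1&\le\varrho(2\mu_0^2-\tfrac94\mu_1^2)\le\tfrac{18}{35}N\,,\\
b_2&\le\tfrac12N-\tfrac12\varrho(7\mu_1^2-N)\,,\quad&
-b_2&\le\varrho(2\mu_1^2-\tfrac34\mu_0^2-\tfrac32\mu_2^2)\le\tfrac12N\,.
\end{aligned}
\end{equation}

It remains to show that $\langle\varrho(7\mu_1^2-N)\rangle\ge0$. We have
$7\mu_1^2-N=8r^{-10}Z(u)$, where
\[
Z=e^{-2u}(189+378u+423u^2+342u^3+165u^4+42u^5-4u^7-u^8)
\]
changes sign once, from positive to negative. The weight
$\varrho\alpha_A\alpha_B$ is nonincreasing, so replacing it by its value at the
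zero of $Z$ can only lower the sum. It is thus enough to prove
$\sum'Z(j\delta)\ge0$ for all $\delta>0$. The case $T=0$ is the limit
$\delta\to0$.

Now $Z\ge Z_1-Z_2$, with $Z_1=189e^{-2u}\sum_{i=0}^4(2u)^i/i!$ and
$Z_2=e^{-2u}(4u^7+u^8)$. The function $Z_2$ is unimodal, has integral $157.5$,
and is at most $4(7/2e)^7+(4/e)^8<46$. Thus
$\delta\sum'Z_2(j\delta)\le157.5+46\delta$. The function $Z_1$ decreases from
$189$, has integral $472.5$, and satisfies $Z_1(7/2)>32$. Thus
\[
\delta{\sum_j}'Z_1(j\delta)\ge
\begin{cases}472.5-94.5\,\delta\,,&\delta\le2\,,\\
126.5\,\delta\,,&2\le\delta\le7/2\,,\\
94.5\,\delta\,,&\delta\ge7/2\,,\end{cases}
\]
which exceeds $157.5+46\delta$ in each range.

We conclude that $|\langle b_i\rangle|\le\frac{18}{35}\langle N\rangle$ for
$i=0,1,2$, and Eq.~(\ref{step}) gives
\begin{equation}\label{bound}
0\le\frac{U}{U_0}\le\frac{106}{35}
\end{equation}
for both types of wall and for all positions, spectra and temperatures. By
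Eq.~(\ref{near}), the upper bound is optimal.

\section{Two parallel boundaries}

Let walls of types $\eta$ and $\eta'$ lie at $z=0$ and $z=L$, and let $\ell$ be
the separation of the objects along them. Repeated reflection gives
\begin{equation}
\cG=\sum_{j\in\mathbb Z}(\eta\eta')^j
\big[\cG_0({\bf r}+2jL\hat z)+\eta\,\cG_0(\bar{\bf r}+2jL\hat z)\Sigma\big]\,.
\end{equation}
Poisson summation replaces $\int dk_z/2\pi$ by $(2L)^{-1}\sum_{k_z}$, where
$k_zL/\pi$ is an integer for like walls and a half-odd integer for unlike walls.
Each term consists of derivatives of the Bessel function
$K_0(\ell\sqrt{k_z^2+\xi^2})$. For unlike walls, therefore,
$U=O(e^{-\pi\ell/L})$.

For like walls, only $k_z=0$ contributes up to an error of that order. This is
the sector found for Dirichlet walls in Ref.~\cite{Alessio}. The factor
$1+\eta\Sigma$ selects the polarization $(\hat z\hat z-\hat t\hat t)/\sqrt2$ for
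$\eta=1$ and $(\hat z\hat t+\hat t\hat z)/\sqrt2$ for $\eta=-1$, where
$\hat t=\hat z\times\hat k$. Let $\vartheta$ be the angle between ${\bf k}$ and
the lateral separation. In a fixed orthonormal basis these two tensors have the
nonzero components $\frac12(\sqrt3,\cos2\vartheta,\sin2\vartheta)$ and
$(-\sin\vartheta,\cos\vartheta)$. The integral
$(8\pi/L)\int d^2k\,(2\pi)^{-2}e^{ik\ell\cos\vartheta}/(k^2+\xi^2)$ turns
$k^4\cos m\vartheta$ into $4\xi^4K_m(\xi\ell)/L$ for $m=0,2,4$, and annihilates
the sines. We find
\begin{equation}\label{slab}
U=-\frac{G^2}{8L^2}\times
\begin{cases}\langle\xi^8(19K_0^2+12K_2^2+K_4^2)\rangle\,,&\eta=1\,,\\
16\,\langle\xi^8(K_0^2+K_2^2)\rangle\,,&\eta=-1\,,\end{cases}
\end{equation}
up to $O(e^{-\pi\ell/L})$. With
$\int_0^\infty u^8K_m^2\,du=2^6\Gamma(\frac92)^2\Gamma(\frac92+m)\Gamma(\frac92-m)/8!$,
the far-regime potential at $T=0$ is
\begin{equation}\label{slabfar}
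U\simeq-\frac{11025\pi}{65536}\,\frac{G^2\alpha_A(0)\alpha_B(0)}{L^2\ell^9}\times
\begin{cases}259\,,&\eta=1\,,\\ 67\,,&\eta=-1\,.\end{cases}
\end{equation}

\section{Polygonal waveguides}

Now let the objects lie inside $\Omega\times\mathbb R$, with $z$ along the axis.
The cross section $\Omega$ is a convex polygon with $n$ sides and area $\cA$, and
all walls are of the same type. At the edges we require only that a mode be
normalizable, i.e., that $h_{ij}$, and with it $E_{ij}$, be square integrable
over $\Omega$. Indices $a,b$ and the operators $\nabla$, $\dv$ and $\curl$ now
refer to the cross section, and $J$ is the rotation by $\pi/2$. We write $H^1$
and $H^2$ for the usual Sobolev spaces and $(\,,)$ for the $L^2(\Omega)$ product.

\subsection{Field modes}

Let $\cX$ be the space of $H^1$ vector fields on $\Omega$ that are tangent
($\eta=1$) or normal ($\eta=-1$) to the sides. The gauge vectors $Y_ie^{ikz}$
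with the parity of Eq.~(\ref{bc}) have transverse part in $\cX$ and
$Y_z\in H^1$, with $Y_z=0$ on the sides if $\eta=-1$. As in York's
decomposition~\cite{York}, the TT fields of wave number $k$ are the traceless
$L^2$ fields orthogonal to all gauge tensors $\partial_{(i}(Y_{j)}e^{ikz})$. We
construct a basis of them for $k\ne0$.

For $\eta=1$, let $\phi$ and $\psi$ run over the real orthonormal Neumann and
Dirichlet eigenfunctions of $-\nabla^2$ on $\Omega$, respectively. For $\eta=-1$,
interchange the two conditions. Denote an eigenvalue by $\gamma^2$. Since
$\Omega$ is simply connected, the Hodge decomposition shows that the fields
\begin{equation}\label{X}
X=\nabla\phi/\gamma\,,\qquad X=J\nabla\psi/\gamma\qquad(\gamma>0)
\end{equation}
form an orthonormal basis of the $L^2$ vector fields. They lie in $\cX$, because
Dirichlet and Neumann eigenfunctions on a bounded convex domain belong to
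$H^2$~\cite{Grisvard}.

Put $(\cD Y)_{ab}=\partial_{(a}Y_{b)}-\frac12\delta_{ab}\dv Y$. For $Y\in\cX$,
\begin{equation}\label{korn}
2\int_\Omega|\cD Y|^2=\int_\Omega|\nabla Y|^2
=\int_\Omega\big(|\dv Y|^2+|\curl Y|^2\big)\,,
\end{equation}
a type of identity familiar for polyhedra~\cite{Costabel}. Indeed, for real $Y$
the integrands differ by multiples of $\det\nabla Y$. For smooth $Y$ its integral
is $\frac12\oint Y\times dY$, which vanishes because $Y$ has a fixed direction on
each side. Smooth fields are dense in $\cX$: one truncates $|Y|$, cuts off
logarithmically at the vertices, reflects in the sides and mollifies.

Polarizing Eq.~(\ref{korn}) and integrating by parts gives
$2(\cD X,\cD Y)=(\nabla X,\nabla Y)=\gamma^2(X,Y)$ for each $X$ in
Eq.~(\ref{X}) and all $Y\in\cX$. Hence the $X$ are also complete in $\cX$, and
the tensors
\begin{equation}\label{SVW}
\sS=\frac{\phi}{\sqrt6}\,(3\hat z\hat z-{\bf 1})\,,\qquad
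\sV=\frac{\hat zX+X\hat z}{\sqrt2}\,,\qquad
\sW=\frac{\sqrt2}{\gamma}\,\cD X
\end{equation}
are orthonormal. The only traceless $L^2$ fields orthogonal to all of them are
those $q_{ab}$ which have no $z$ components and satisfy
\begin{equation}\label{Q}
(q,\cD Y)=0\quad\hbox{for all }Y\in\cX\,.
\end{equation}

We solve Eq.~(\ref{Q}) using the classical correspondence between
two-dimensional TT tensors and holomorphic quadratic
differentials~\cite{Tromba}. Take $q$ real and let $\zeta=x+iy$. Equation
(\ref{Q}) says that $\partial_bq_{ab}=0$ weakly, and this remains true after even
or odd reflection in a side. So $\Phi=q_{xx}-iq_{xy}$ is holomorphic up to the
open sides. Along them $\Phi\,d\zeta^2$ is real for $\eta=1$ and imaginary for
$\eta=-1$.

Place a vertex of angle $\beta$ at $\zeta=0$, with one side on the positive real
axis, and set $w=\zeta^{\pi/\beta}$. By reflection, $\Phi\,d\zeta^2$ has a
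Laurent series in the terms $w^m\,dw^2$, which are mutually orthogonal on the
doubled sector. Such a term has $\Phi\propto\zeta^{(m+2)\pi/\beta-2}$. Since
$\beta<\pi$, it is square integrable precisely when $m\ge-1$. Thus at most a
simple pole is allowed at each vertex.

Now let $w$ map $\Omega$ conformally onto the unit disk, with the vertices going
to $w_1,\dots,w_n$. Reflection in the circle extends the differential to the
sphere, and it is regular at infinity. Consequently
\begin{equation}\label{qd}
\Phi\,d\zeta^2=\frac{R(w)\,dw^2}{\prod_{j=1}^n(w-w_j)}\,,\qquad
R\ \hbox{a polynomial},\quad\deg R\le n-4\,.
\end{equation}
These differentials form a complex space of dimension $n-3$, on which the
reflection acts as an antilinear involution. Those that are real on the circle
therefore form a real space of dimension $n-3$, and the imaginary ones are $i$
times these.

Conversely, each of them satisfies Eq.~(\ref{Q}). If $Y$ is cut off within a
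distance $\varepsilon$ of the vertices, this follows by partial integration. The
derivative of the cutoff contributes
$O(\varepsilon^{\pi/\beta-1-2/\sigma}\|Y\|_{L^\sigma})$ at each vertex, by
H\"older's inequality. This tends to zero for large $\sigma$, and
$H^1\subset L^\sigma$ for all finite $\sigma$. So Eq.~(\ref{Q}) has exactly $n-3$
real orthonormal solutions $q^{(1)},\dots,q^{(n-3)}$.

It is now easy to remove the gauge tensors. For a nonconstant $\phi$, the gauge
vectors $\phi\hat z$ and $X$ give traceless parts proportional to
$2ik\sS+\sqrt3\gamma\sV$ and $\gamma\sS+\sqrt3(ik\sV+\gamma\sW)$. A constant
$\phi$ gives its own $\sS$. For $\psi$, the vector $X$ gives $ik\sV+\gamma\sW$.
The orthogonal complement of all these has the orthonormal basis
\begin{equation}\label{modes}
\begin{aligned}
f^{\rm TM}&=\frac{\sqrt3\gamma^2\sS+2ik\gamma\sV-(2k^2+\gamma^2)\sW}{2\omega^2}
&&\hbox{for each nonconstant }\phi\,,\\
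f^{\rm TE}&=\frac{\gamma\sV+ik\sW}{\omega}&&\hbox{for each nonconstant }\psi\,,\\
f^{\rm TEM}&=q^{(j)}\,,&&j=1,\dots,n-3\,,
\end{aligned}
\end{equation}
where $\omega^2=k^2+\gamma^2$, and $\gamma=0$ in the last line. Multiplied by
$e^{ikz-i\omega t}$, each solves the wave equation. Each also obeys
Eq.~(\ref{bc}), since it continues across every side with parity $\eta$. This is
a complete set of modes, and exactly $n-3$ of its branches are gapless.

The edges leave no freedom to choose other modes. Suppose that a TT field $h$ is
smooth up to the open sides and obeys Eq.~(\ref{bc}) and
$(\nabla^2+\tilde\gamma^2)h=0$. Put $v_a=h_{za}$, $d=\dv v=-ikh_{zz}\in L^2$ and
$c=\curl v$. Then $\nabla d+J\nabla c=-\tilde\gamma^2v$, with $c=0$ ($\eta=1$) or
$d=0$ ($\eta=-1$) on the sides. The Hodge decomposition of $v$ provides a
solution $d_0,c_0\in H^1$ of the same problem. Treating real and imaginary parts
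separately, $(d-d_0)+i(c-c_0)$ is holomorphic, is real or imaginary on the sides,
and has a square-integrable real part. Its Laurent series in $\zeta^{\pi/\beta}$
thus has no negative powers, so it extends to the sphere and is constant. Hence
$d,c\in H^1$, and two partial integrations give
$(\gamma^2-\tilde\gamma^2)(X,v)=0$ for every $X$. Every TM and TE mode has a
nonzero $\sV$ component, so $h$ contains only those with
$\gamma^2=\tilde\gamma^2$. Its TEM part is harmonic and vanishes unless
$\tilde\gamma=0$.

For Neumann walls the number $n-3$ has a simple meaning. A TEM mode is the
Hessian of a harmonic function whose normal derivative is constant on each side.
It describes a parallel displacement of the $n$ walls at fixed area, modulo the
two translations. A triangle admits no such deformation.

\subsection{Interaction potential}

Let $\ell=z_A-z_B>0$, and let $\zeta_A,\zeta_B$ be the transverse positions. We
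insert Eq.~(\ref{modes}) into Eq.~(\ref{green}). For each branch
$\omega^4f\otimes f^*$ is a polynomial $F(k)$, and for $\ell>0$
\[
\int\frac{dk}{2\pi}\frac{F(k)e^{ik\ell}}{k^2+\kappa^2}
=\frac{F(i\kappa)e^{-\kappa\ell}}{2\kappa}\,,\qquad\kappa=\sqrt{\gamma^2+\xi^2}\,,
\]
in the sense of distributions. This gives
\begin{eqnarray}\label{guide}
\cG&=&4\pi\xi^3e^{-\xi\ell}\,\Pi
+\pi\sum_{\rm TM}\frac{e^{-\kappa\ell}}{\kappa}\,
\mathsf M_-(\zeta_A)\otimes\mathsf M_+(\zeta_B)\nonumber\\
&&+\,4\pi\xi^2\sum_{\rm TE}\frac{e^{-\kappa\ell}}{\kappa}\,
\mathsf N_-(\zeta_A)\otimes\mathsf N_+(\zeta_B)\,,
\end{eqnarray}
where $\mathsf M_\pm=\sqrt3\gamma^2\sS\pm2\kappa\gamma\sV+(2\kappa^2-\gamma^2)\sW$,
$\mathsf N_\pm=\kappa\sW\pm\gamma\sV$ and
\begin{equation}
\Pi=\sum_{j=1}^{n-3}q^{(j)}(\zeta_A)\otimes q^{(j)}(\zeta_B)\,.
\end{equation}
Equations (\ref{U}) and (\ref{guide}) give the potential for every $\ell>0$ and
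every temperature.

Let $\gamma_1$ be the smallest nonzero $\gamma$. At fixed interior points the
tensors (\ref{SVW}) are bounded by a power of $\gamma$, by interior elliptic
estimates. The number of branches below $\gamma$ is $O(\gamma^2)$. Moreover, for
$\ell\ge\ell_0>0$,
$e^{-\kappa\ell}\le e^{-\gamma_1(\ell-\ell_0)}e^{-(\gamma+\xi)\ell_0/2}$. The two
sums in Eq.~(\ref{guide}) are therefore $O(e^{-\gamma_1\ell}e^{-\xi\ell_0/4})$,
uniformly in $\xi$. We arrive at our main result:
\begin{equation}\label{main}
U=\begin{cases}O(e^{-2\gamma_1\ell})\,,&n=3\,,\\
-4\pi^2G^2\,\|\Pi\|^2\,\langle\xi^6e^{-2\xi\ell}\rangle+O(e^{-\gamma_1\ell})\,,
&n\ge4\,.\end{cases}
\end{equation}
At $T=0$ the gapless term is
\begin{equation}\label{laws}
U_{\rm TEM}\simeq-G^2\alpha_A(0)\alpha_B(0)\,\|\Pi\|^2\times
\begin{cases}\dfrac{45\pi}{4\,\ell^7}\,,&\ell\,\omega_{A,B}\gg1\,,\\[3mm]
\dfrac{\pi\omega_A^2\omega_B^2}{2\,\ell^3}\,,&\ell\,\omega_{A,B}\ll1\,.\end{cases}
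\end{equation}
At $T>0$ it has no $\xi=0$ contribution, and it decays as $e^{-4\pi T\ell}$ for
$\ell T\gg1$.

For $n\ge4$ the coefficient $\|\Pi\|^2$ is positive when $\zeta_A=\zeta_B$,
because the space (\ref{qd}) contains $R=1$ and so has no common zero in
$\Omega$. By analyticity it is positive for almost all pairs of positions.
Changing $\eta$ multiplies each $\Phi$ by $i$, which is a fixed orthogonal
transformation of the tensors $q^{(j)}$. Thus $\|\Pi\|$ is the same for Neumann
and Dirichlet walls.

The average $\overline U$ over both transverse positions is particularly simple.
Different branches are orthogonal, and
$\int_\Omega|\mathsf M_\pm|^2=4(\kappa^4+\gamma^4)$,
$\int_\Omega|\mathsf N_\pm|^2=\kappa^2+\gamma^2$. Hence, for all $\ell>0$,
\begin{equation}\label{avg}
\overline U=-\frac{4\pi^2G^2}{\cA^2}\bigg\langle(n-3)\,\xi^6e^{-2\xi\ell}
+\sum_{\rm TM,TE}\frac{(\kappa^4\pm\gamma^4)^2}{\kappa^2}\,e^{-2\kappa\ell}
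\bigg\rangle\,,
\end{equation}
with the upper sign for TM modes. At $T=0$ and large $\ell$ this becomes, for
$n\ge4$,
\begin{equation}\label{sumrule}
\overline U\simeq-\frac{45\pi}{4}\,(n-3)\,
\frac{G^2\alpha_A(0)\alpha_B(0)}{\cA^2\,\ell^7}\,,
\end{equation}
whatever the angles and side lengths of the polygon.

As a check, consider a very wide guide, where each of the TM and TE sums becomes
$(\cA/2\pi)\int\gamma\,d\gamma$. In the far regime Eq.~(\ref{avg}) then gives
$\cA\overline U=-443G^2\alpha_A(0)\alpha_B(0)/(2\ell^9)$. This is exactly the
integral over a transverse plane of the free-space potential, whose coefficient
is $3987=9\times443$.

\subsection{Two special cases}

For a rectangle with sides along $x$ and $y$, the single gapless mode is an
ordinary plane wave. Its polarization is $(\hat x\hat x-\hat y\hat y)/\sqrt2$ for
Neumann walls and $(\hat x\hat y+\hat y\hat x)/\sqrt2$ for Dirichlet walls. So
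$\|\Pi\|^2=\cA^{-2}$ at all positions, and at $T=0$ and large $\ell$
\begin{equation}\label{rect}
\frac{U}{U_0}\simeq\frac{5\pi^2}{443}\,\frac{\ell^4}{\cA^2}\,.
\end{equation}
For a separation of ten side lengths in a square guide, the right-hand side is
about $1.1\times10^3$.

Next let both objects lie on the axis of a regular polygon with $n\ge5$. Up to a
scale, $d\zeta/dw=(1-w^n)^{-2/n}$. The differentials $w^j\,dw^2/(1-w^n)$ with
$0\le j\le n-4$ are orthogonal by rotational symmetry. For $\eta=1$, the modes
that contribute at the center are therefore $(c-c^*w^{n-4})\,dw^2/(1-w^n)$ with
$c=1$ and $c=i$. They are orthogonal, and so are their tensor values at the
center.

Let $\Lambda(a)=\Gamma(a)/\Gamma(1-a)$. A special case of Dougall's ${}_5F_4$
sum~\cite{DLMF} reads, for $a,b>0$ and $a+b<1$,
\[
\sum_{m\ge0}\bigg[\frac{(a+b)_m}{m!}\bigg]^2\bigg(\frac1{m+a}+\frac1{m+b}\bigg)
=\frac{\Lambda(a)\Lambda(b)}{\Lambda(a+b)}\,.
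\]
Expanding in powers of $w$, integrating over the disk, and taking
$(a,b)=(\frac1n,1-\frac3n)$ and $(\frac1n,\frac1n)$, we obtain
\[
\int_\Omega|\Phi|^2=\frac\pi n\,
\frac{\Lambda(\frac1n)\Lambda(\frac2n)}{\Lambda(\frac3n)}\,,\qquad
\cA=\frac{\pi}{2n}\,\frac{\Lambda(\frac1n)^2}{\Lambda(\frac2n)}\,.
\]
Since $|\Phi|=1$ at the center, the coefficient in Eq.~(\ref{laws}) is
\begin{equation}
\|\Pi\|^2=\frac{1}{2\cA^2}\,
\frac{\Lambda(\frac1n)^2\Lambda(\frac3n)^2}{\Lambda(\frac2n)^4}\,.
\end{equation}
For a hexagon this equals $2^{-1/3}\cA^{-2}$.

\section{Conclusion}

We have determined how ideal flat walls affect the leading-order quantum
interaction between two gravitationally polarizable objects. For one plane, the
potential is given at all distances and temperatures by Eqs.~(\ref{plane}),
(\ref{C0}) and (\ref{C1}). It reproduces the far-regime enhancement factors of
Ref.~\cite{Yu18}, shows that a nearby Dirichlet wall can weaken the interaction
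in the near regime, and obeys the optimal bound $U/U_0\le106/35$.

With more walls no such bound exists. The far-regime law changes from
$\ell^{-11}$ to $\ell^{-9}$ between like plates, and to $\ell^{-7}$ in a convex
polygonal guide with at least four sides. Unlike plates and triangular guides
screen the interaction exponentially. In a guide the long-range potential is
carried by $n-3$ gapless modes, and this number appears directly in the averaged
potential (\ref{sumrule}).

Finally, we comment on the idealizations involved. At an obtuse corner the modes
may be unbounded, although square integrable, so the linear approximation is not
uniform up to such an edge. No singularity occurs for plates or rectangles. We
have not treated curved walls or reentrant corners. Above all, ordinary matter is
almost transparent to gravitational waves~\cite{Smolin}, and the suggestion that
superconducting films reflect them~\cite{Minter} is speculative. Like those of
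Ref.~\cite{Yu18}, our results describe the limit of perfect reflection and do not
imply that such walls can be built.

\end{document}
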